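\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\nums}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Only trees have the nodal count $\{0,1,2,3,\ldots\}$]{A Change of Sign Shows That Only Trees\\ Have the Nodal Count $\{0,\,1,\,2,\,3,\ldots\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a discrete or metric tree, a generic $n^{\textrm{th}}$ eigenfunction has $n-1$ zeros. Band proved the converse in both settings, using the theorem which identifies the nodal surplus with a magnetic Morse index. We give short, self-contained proofs of both of his results, in which no eigenvalue is differentiated. In the discrete case we change the sign of the operator on one edge of a cycle, and see that the nodal count of a tree would force the trace to grow. In the metric case we reflect the wave number, which in the limit changes the sign of a finite matrix. In addition, we answer a question of Band by showing that the nodal domain count $\{1,2,3,\ldots\}$ also forces a discrete graph to be a tree.
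\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since the work of Sturm \cite{Sturm} it has been known that the mode of a vibrating string can be identified by counting its nodes: the $n^{\textrm{th}}$ mode has $n-1$ of them. This rule survives on discrete trees \cite{Fiedler} and on metric trees \cite{PPA,Scha}. On a graph with cycles an eigenfunction may have extra zeros, at most one for each independent cycle \cite{Ber08,GSW}. The inverse problem is whether extra zeros must appear, and Band \cite{Band} showed that they must, for both kinds of graphs. His proofs rest on the nodal-magnetic theorem of Berkolaiko \cite{Ber13}, Colin de Verdi\`ere \cite{CdV} and Berkolaiko and Weyand \cite{BW}. That theorem says that a generic eigenvalue, as a function of the magnetic fluxes, has a non-degenerate critical point at zero, whose Morse index is the number of extra zeros. Later strengthenings of Band's results use it too. Alon and Urschel \cite{AU} found the sharp bounds for the total number of extra zeros on a discrete graph. Alon, Band and Berkolaiko \cite{ABB} proved that their distribution is symmetric on a metric graph with rationally independent edge lengths. The discrete nodal-magnetic theorem itself has been given a linear algebraic proof by Berkolaiko, Bronski and Goresky \cite{BBG}.

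The present paper proves Band's two theorems at full strength without the nodal-magnetic theorem. Two ideas are kept from \cite{Band}. The first is to compare the traces of operators which differ only off the diagonal. The second is to combine the recurrence of the flow on the torus of edge phases, as used by Barra and Gaspard \cite{BG}, with the reflection of that torus. In place of magnetic perturbation theory we use two classical tools, a sum of squares identity and the Dirichlet-to-Neumann matrix. Both are proved below. Beyond them we need only the min-max principle and the continuity of the eigenvalues of a symmetric matrix.

The remainder of this section fixes notation and states the theorems. Section \ref{sec:tools} contains the two tools. The discrete theorem is proved in section \ref{sec:discrete}, which depends on subsection \ref{sub:squares} alone, and the metric theorem is proved in section \ref{sec:metric}. Section \ref{sec:domains} treats nodal domains on discrete graphs and is not needed for the main proofs. We close with a comparison to the earlier arguments.

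\subsection{Discrete graphs}

Throughout, $\G=(\V,\E)$ is a finite connected graph without loops or multiple edges, and
\[
\beta:=|\E|-|\V|+1
\]
is its first Betti number, which vanishes exactly for trees. A real symmetric matrix $M$ indexed by $\V$ is \emph{supported on} $\G$ if, for $u\neq v$, we have $M_{uv}\neq0$ exactly when $uv\in\E$. We write $n_-(M)$ for the number of its negative eigenvalues. A \emph{discrete Schr\"odinger operator} is a matrix $L$ supported on $\G$ with $L_{uv}<0$ for all $uv\in\E$. Its eigenvalues are $\lambda_1\le\ldots\le\lambda_{|\V|}$, with real eigenvectors $f_1,\ldots,f_{|\V|}$.

\subsection{Metric (quantum) graphs}

A metric graph $\Gamma$ is obtained from $\G$ by turning each edge $e$ into an interval $[0,l_e]$ with $0<l_e<\infty$. A \emph{Neumann graph} carries the operator $-\mathrm{d}^2/\mathrm{d}t^2$, acting on continuous functions whose outgoing derivatives sum to zero at each vertex. Its quadratic form is $\int_\Gamma (h')^2$ on the space $H^1(\Gamma)$ of continuous functions that are $H^1$ on each edge (see \cite{BK}). Its eigenvalues are $0=\lambda_1<\lambda_2\le\ldots\to\infty$, with real eigenfunctions $f_n$, and $f_1$ is constant. Inserting a vertex of degree two into an edge changes neither the operator nor $\beta$.

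\subsection{The nodal count}

In either setting, $\lambda_n$ is \emph{generic} if it is simple and $f_n$ vanishes at no vertex. Let $\nums$ be the set of such $n$. For $n\in\nums$, the \emph{nodal point count} $\phi_n$ is the number of edges $uv$ with $f_n(u)f_n(v)<0$ in the discrete case, and the number of zeros of $f_n$ in the metric case. The \emph{nodal domains} are the components left when these edges or zeros are deleted, and $\nu_n$ is their number. The \emph{nodal surplus} is
\[
\sigma_n:=\phi_n-(n-1).
\]

\subsection{The main results}

The two theorems of \cite{Band} are the following.

\begin{thm}\label{thm:discrete}
Suppose that every eigenvalue of a discrete Schr\"odinger operator on $\G$ is generic, and that $\phi_n=n-1$ for all $n$. Then $\G$ is a tree.
\end{thm}

\begin{thm}\label{thm:metric}
Suppose that a Neumann graph $\Gamma$ has a positive generic eigenvalue. Then $\nums$ is infinite, and the following dichotomy holds.
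\begin{enumerate}
\item If $\Gamma$ is a tree, then $\phi_n=n-1$ and $\nu_n=n$ for every $n\in\nums$.
\item If $\Gamma$ is not a tree, then $\phi_n>n-1$ for infinitely many $n\in\nums$, and $\nu_n<n$ for infinitely many $n\in\nums$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:metric} makes no assumption on the edge lengths or on the other eigenvalues.

\section{Tools for the Proofs}\label{sec:tools}

\subsection{A sum of squares}\label{sub:squares}

For a matrix $M$ supported on $\G$ and a vector $x\in\R^\V$, let
\[
\phi(M,x):=\left|\{uv\in\E\,;\ M_{uv}x_ux_v>0\}\right|.
\]
Given signs $s:\E\to\{\pm1\}$, let $M^s$ be the matrix with the same diagonal as $M$ and with entries $s_{uv}M_{uv}$ on the edges.

\begin{lem}\label{lem:squares}
Let $M$ be supported on $\G$, and let $Mx=0$, where $x$ has no zero entry. Then for all signs $s$ and all $h\in\R^\V$,
\begin{equation}\label{eq:squares}
\langle h,M^sh\rangle=\sum_{uv\in\E}(-M_{uv}x_ux_v)\left(\frac{h_u}{x_u}-s_{uv}\frac{h_v}{x_v}\right)^2 .
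\end{equation}
Consequently, $n_-(M^s)\le\phi(M,x)$.
\end{lem}

\begin{proof}
On the right, the coefficient of $h_uh_v$ is $2s_{uv}M_{uv}$. The coefficient of $h_u^2$ is $-\sum_{v\neq u}M_{uv}x_v/x_u$, which equals $M_{uu}$ because $Mx=0$. This proves \eqref{eq:squares}. Exactly $\phi(M,x)$ of the squares have a negative coefficient. Setting them equal to zero defines a subspace of codimension at most $\phi(M,x)$ on which the form is non-negative.
\end{proof}

For $s\equiv1$ this is the ground state transform, a standard device in discrete nodal theory \cite{Fiedler,DGLS,CdV,BBG}. What matters here is that the coefficients in \eqref{eq:squares} do not depend on $s$.

\subsection{The vertex matrix of a metric graph}\label{sub:vertex}

\begin{defn}
A matrix $M$ supported on $\G$ is \emph{generic} if its kernel is spanned by a single vector $x$ with no zero entry. Its \emph{surplus} is then $\sigma(M):=\phi(M,x)-n_-(M)$.
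\end{defn}

Lemma \ref{lem:squares} with $s\equiv 1$ shows that $\sigma(M)\ge0$. Since $\phi(-M,x)=|\E|-\phi(M,x)$ and $n_-(-M)=|\V|-1-n_-(M)$, we also have
\begin{equation}\label{eq:minus}
\sigma(-M)=\beta-\sigma(M),\qquad\text{and hence}\qquad 0\le\sigma(M)\le\beta .
\end{equation}
The passage from $M$ to $-M$ is used in this way in \cite{AU,Lin}.

Now let $\Gamma$ be a Neumann graph. Call $k>0$ \emph{admissible} if $\sin kl_e\neq0$ for every edge $e$. For such $k$, define a matrix $M(k)$ supported on $\G$ and an integer $D(k)$ by
\[
M(k)_{uu}:=\sum_{e\ni u}\cot kl_e,\qquad
M(k)_{uv}:=-\frac1{\sin kl_{uv}}\quad(uv\in\E),\qquad
D(k):=\sum_{e\in\E}\left\lfloor\frac{kl_e}{\pi}\right\rfloor .
\]

\begin{lem}\label{lem:vertex}
Let $k$ be admissible.
\begin{enumerate}
\item\label{it:kernel} Restriction to the vertices is an isomorphism from the $k^2$-eigenspace of $\Gamma$ onto $\ker M(k)$. In particular, $k^2$ is a generic eigenvalue if and only if $M(k)$ is generic.
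\item\label{it:count} The number of eigenvalues of $\Gamma$ below $k^2$ is $D(k)+n_-(M(k))$.
\item\label{it:surplus} If $k^2=\lambda_n$ is generic, then $\sigma_n=\sigma(M(k))$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $x\in\R^\V$ extends uniquely to a solution $h_x$ of $-h''=k^2h$ on the edges. On $e=uv$, with $t=0$ at $u$, it is
\[
h_x(t)=\frac{x_u\sin k(l_e-t)+x_v\sin kt}{\sin kl_e}.
\]
The outgoing derivatives of $h_x$ at $u$ sum to $-k\,(M(k)x)_u$. This gives (\ref{it:kernel}).

The number in (\ref{it:count}) is the negative index of the form $q(g,h)=\int_\Gamma(g'h'-k^2gh)$ on $H^1(\Gamma)$. Integration by parts gives $q(g,h_x)=k\langle g|_\V,M(k)x\rangle$. So $H^1(\Gamma)$ is the $q$-orthogonal direct sum of $\{h_x\,;\ x\in\R^\V\}$ and the space of functions vanishing on $\V$. On the first summand the index is $n_-(M(k))$. On the second it is the number of Dirichlet eigenvalues $(m\pi/l_e)^2$, $m\ge1$, $e\in\E$, lying below $k^2$, which is $D(k)$.

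For (\ref{it:surplus}), let $x=f_n|_\V$, and for an edge $e=uv$ let $p=\lfloor kl_e/\pi\rfloor$. The zeros of a sinusoid of wave number $k$ are simple and $\pi/k$ apart. Hence the number $z$ of zeros of $f_n$ on $e$ is $p$ or $p+1$, and $(-1)^z=\sign(x_ux_v)$. Since $(-1)^{p+1}=\sign M(k)_{uv}$, we have $z=p+1$ exactly when $M(k)_{uv}x_ux_v>0$. Summing over the edges gives $\phi_n=D(k)+\phi(M(k),x)$. By (\ref{it:count}), $n-1=D(k)+n_-(M(k))$. Subtract the two.
\end{proof}

Up to a scalar factor, $M(k)$ is the Dirichlet-to-Neumann matrix of $\Gamma$ \cite{BK}. Part (\ref{it:count}) is the counting principle of Wittrick and Williams \cite{WW} and of Friedlander \cite{Fri}. The count of zeros edge by edge goes back to \cite{GSW}.

\section{The Proof for Discrete Graphs}\label{sec:discrete}

\begin{proof}[Proof of theorem \ref{thm:discrete}]
Suppose that an edge $ab$ lies on a cycle. Let $L'$ be obtained from $L$ by changing the signs of $L_{ab}$ and $L_{ba}$, and let $\lambda_1'\le\ldots\le\lambda_{|\V|}'$ be its eigenvalues. Lemma \ref{lem:squares}, with $M=L-\lambda_n$ and $x=f_n$, gives $n_-(L'-\lambda_n)\le\phi_n=n-1$. That is,
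\[
\lambda_n'\ge\lambda_n\qquad\text{for all }n.
\]
For $n=1$ the inequality is strict. Indeed, $\phi_1=0$, so all coefficients in \eqref{eq:squares} are positive. If $\langle h,(L'-\lambda_1)h\rangle=0$, then $h/f_1$ is constant on the connected graph $\G\setminus\{ab\}$ and takes opposite values at $a$ and $b$, so $h=0$. It follows that $\trace L'>\trace L$. This is absurd, as $L$ and $L'$ have the same diagonal.
\end{proof}

\begin{rem}
Simplicity of the eigenvalues was not used. It suffices that each $\lambda_n$ has an eigenvector with no zero entry and with at most $n-1$ sign changes.
\end{rem}

\section{The Proof for Metric Graphs}\label{sec:metric}

Everything follows from the next statement, which combines the surplus bounds of \cite{Ber08,GSW} with the symmetry found in \cite{Band}.

\begin{thm}\label{thm:reflection}
Let $k_0^2>0$ be a generic eigenvalue of a Neumann graph, with nodal surplus $\sigma$. Then $0\le\sigma\le\beta$, and infinitely many generic eigenvalues have surplus $\beta-\sigma$.
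\end{thm}

We deduce theorem \ref{thm:metric} from it before giving its proof.

\begin{proof}[Proof of theorem \ref{thm:metric}]
Let $\sigma$ be the surplus of a positive generic eigenvalue. Applying theorem \ref{thm:reflection} twice shows that each of $\beta-\sigma$ and $\sigma$ is the surplus of infinitely many generic eigenvalues. In particular, $\nums$ is infinite.

If $\beta=0$, then every positive generic eigenvalue has surplus zero by theorem \ref{thm:reflection}, and so does $\lambda_1$. Deleting $n-1$ interior points of edges cuts a tree into $n$ pieces, so $\nu_n=n$.

If $\beta>0$, then $\max\{\sigma,\beta-\sigma\}>0$ and $\min\{\sigma,\beta-\sigma\}<\beta$. The first inequality gives $\phi_n>n-1$ infinitely often. For large $n\in\nums$, every edge is longer than $\pi/\sqrt{\lambda_n}$, so it contains $z_e\ge1$ zeros of $f_n$. The nodal domains are then one star around each vertex and $z_e-1$ intervals inside each edge. Thus
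\[
\nu_n=|\V|+\phi_n-|\E|=n+\sigma_n-\beta,
\]
and the second inequality gives $\nu_n<n$ infinitely often.
\end{proof}

The idea for theorem \ref{thm:reflection} is that $M(k)$ is odd and almost periodic in $k$. It therefore comes close to $-M(k_0)$ infinitely often, and \eqref{eq:minus} applies.

\begin{proof}[Proof of theorem \ref{thm:reflection}]
We may assume that $k_0$ is admissible. Indeed, on each edge with $\sin k_0l_e=0$, insert a vertex at a point $t$ where neither $\sin k_0t$ nor the eigenfunction vanishes. Then $k_0$ becomes admissible and $k_0^2$ stays generic. Any generic eigenvalue of the new graph is generic for the old one, with the same surplus. Now $\sigma=\sigma(M(k_0))$ by lemma \ref{lem:vertex}, and \eqref{eq:minus} gives $0\le\sigma\le\beta$.

Choose a closed interval $I$ of admissible numbers, centred at $k_0$, which contains the square root of no other eigenvalue. By lemma \ref{lem:vertex}(\ref{it:kernel}), $k_0$ is the only zero of $\det M$ in $I$. As $D$ is constant on $I$ and $k_0^2$ is simple, lemma \ref{lem:vertex}(\ref{it:count}) shows that the values of $n_-(M)$ at the two ends of $I$ differ by one. So $\det M$ has opposite signs at these ends.

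There are numbers $T_j\to\infty$ such that $\mathrm{e}^{\mathrm{i}T_jl_e}\to1$ for every $e$. To find them, choose integers $m_j$ with $m_{j+1}-m_j\to\infty$ along which all $\mathrm{e}^{\mathrm{i}m_jl_e}$ converge, and put $T_j=m_{j+1}-m_j$. For large $j$ the number $T_j-k$ is admissible for all $k\in I$. Since $\sin$ and $\cot$ are odd,
\[
-M(T_j-k)\longrightarrow M(k)\qquad\text{uniformly for }k\in I.
\]
By the intermediate value theorem, for large $j$ there is $k_j\in I$ such that $A_j:=-M(T_j-k_j)$ is singular. Every limit point of $(k_j)$ is a zero of $\det M$. Hence $k_j\to k_0$ and $A_j\to M(k_0)$.

The matrix $M(k_0)$ has $|\V|-1$ non-zero eigenvalues. So for large $j$, the singular matrix $A_j$ has a one-dimensional kernel and $n_-(A_j)=n_-(M(k_0))$. Its unit kernel vector converges, up to sign, to that of $M(k_0)$, which has no zero entry. Therefore, for large $j$, the matrix $A_j$ is generic and $\sigma(A_j)=\sigma$. By \eqref{eq:minus}, $M(T_j-k_j)=-A_j$ is generic with surplus $\beta-\sigma$. By lemma \ref{lem:vertex}, the numbers $(T_j-k_j)^2$ are generic eigenvalues with surplus $\beta-\sigma$, and they tend to infinity.
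\end{proof}

\section{Nodal Domains on Discrete Graphs}\label{sec:domains}

In the discussion section of \cite{Band}, Band asks whether theorem \ref{thm:discrete} has an analogue for the nodal domain count (see also \cite{JJ}). We have not found an answer in the literature. Identity \eqref{eq:squares} provides one.

\begin{thm}\label{thm:domains}
Suppose that every eigenvalue of a discrete Schr\"odinger operator on $\G$ is generic, and that $\nu_n=n$ for all $n$. Then $\G$ is a tree.
\end{thm}

\begin{proof}
Suppose that $\G$ has a cycle. Delete all bridges of $\G$, and let $\B$ be a remaining component that contains a cycle. Let $b$ be its number of vertices. Every edge of $\B$ lies on a cycle in $\B$. Deleting the edges of $\B$ cuts $\G$ into $b$ \emph{branches}, each containing exactly one vertex of $\B$. Indeed, no edge of a path between two vertices of $\B$ is a bridge, so such a path lies in $\B$.

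Since $\nu_{|\V|}=|\V|$, the last eigenvector changes sign on every edge, so all cycles have even length. Since $\nu_1=1$, the first eigenvector changes sign on no edge. Hence there is an $n$ such that $f_{n+1}$ changes sign on every edge of $\B$, while $f_n$ does not. The number of sign changes along a cycle is even, so $f_n$ keeps its sign on at least two edges of $\B$. Thus at most $b-2$ of its $n$ nodal domains meet $\B$.

Write $Q_m(h)=\langle h,(L-\lambda_m)h\rangle$. We use \eqref{eq:squares} with $s\equiv1$ for $Q_n$ and for $Q_{n+1}$. Let $X$ be the space of all $h$ that vanish on $\B$ and for which $h/f_n$ is constant on each nodal domain of $f_n$. Then $\dim X\ge n-b+2$. For $h\in X$, only squares with negative coefficients contribute to $Q_n(h)$, and they all vanish only if $h/f_n$ is constant, that is, if $h=0$. So $Q_n$ is negative definite on $X$, and so is $Q_{n+1}\le Q_n$.

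Let $Y$ be the space of all $h$ for which $h/f_{n+1}$ is constant on each branch and zero on one fixed branch. Then $\dim Y=b-1$. For $h\in Y$, only the edges of $\B$ contribute to $Q_{n+1}(h)$, and their coefficients are negative. As $\B$ is connected, $Q_{n+1}$ is negative definite on $Y$.

The differences of $h/f_{n+1}$ vanish on the edges of $\B$ when $h\in X$, and on all other edges when $h\in Y$. So $X$ and $Y$ are $Q_{n+1}$-orthogonal, and $Q_{n+1}$ is negative definite on $X\oplus Y$. This space has dimension at least $n+1$, whereas $n_-(L-\lambda_{n+1})=n$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The discrete proofs in \cite{Band,AU} compare $L$ with infinitesimally close magnetic operators. They therefore need the Hessian of each eigenvalue, its non-degeneracy and its index. Section \ref{sec:discrete} compares $L$ with a single real matrix, corresponding to the magnetic phase $\pi$ on one edge, and needs only a count of negative squares. The inequality $\lambda_n'\ge\lambda_n$ for an eigenvector of surplus zero is not new in itself. It also follows by combining the nodal-magnetic theorem with the local-to-global theorem of Berkolaiko, Canzani, Cox and Marzuola \cite{BCCM}, and Alon and Goresky \cite{AG} compare signings of a matrix by that route. Lemma \ref{lem:squares} obtains it directly, with neither theorem. Our argument does not give the sharper bound $\sum_n\sigma_n\ge\beta$ of \cite{AU}.

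In the metric case, the proofs in \cite{Band,ABB} take the nodal-magnetic theorem of \cite{BW} as input. They express the Hessian of an eigenvalue through derivatives of the secular determinant, and then follow an ergodic flow across its zero set. Here lemma \ref{lem:vertex} reads the surplus off the matrix $M(k)$, and the symmetry $\sigma\mapsto\beta-\sigma$ becomes the count \eqref{eq:minus}. Recurrence near a single point replaces ergodicity, so the rational relations among the edge lengths never enter. The oscillation theorem for trees and the formula relating $\nu_n$ to $\phi_n$, both quoted in \cite{Band}, are obtained along the way. Like the original proof, ours relies on the Neumann conditions and the absence of a potential, since these are what make $M(k)$ odd and almost periodic.

\end{document}
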